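# Derivator Six-Functor-Formalisms — Existence and Uniqueness

Claude

*Autonomous unpublished manuscript*

## Abstract

We show that an infinite, strong derivator four-functor-formalism over a category with compactifications extends to a derivator six-functor-formalism, compatibly with the compactifications, if and only if its underlying classical formalism extends in this way. The infinite, strong extension is unique. No stability, generators or models are assumed. This strengthens a theorem of Hörmann, who proved existence for stable, perfectly generated fibers. Two examples show that neither strongness nor the existence of $p^!$ on the underlying categories can be omitted.

## 1 Introduction

A six-functor-formalism on a category $\mathcal S$ assigns a category $\mathcal D_S$ to each object $S$. To each multicorrespondence it assigns a functor
$$f_!(g_1^*-\otimes\cdots\otimes g_n^*-)$$
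with right adjoints in all variables. Hörmann [Hor16] introduced a derivator version, namely a fibered multiderivator $\mathbb E\to\mathbb S^{\rm cor}$. It provides a category of coherent diagrams over every diagram of correspondences. Its restriction to $\mathbb S^{\rm op}$ is a derivator four-functor-formalism, which encodes $f^*,f_*,\otimes,\mathcal{HOM}$. The problem is to reverse this restriction.

**1.1.** The main theorem of [Hor19] (Corollary 12.4 there) extends a fibered multiderivator $\mathbb D\to\mathbb S^{\rm op}$ under three assumptions:

- $\mathbb D$ is infinite.
- It satisfies certain axioms (F1)–(F6), (F4m), (F5m).
- Its fibers are stable and perfectly generated.

The fibers are used there as triangulated categories. We therefore read "stable" as in [Gro13], where it includes *strong*, i.e. the axiom (Der5). Example II shows that (Der5) is indeed needed.

**1.2.** Our axioms concern only the underlying categories $\mathcal D_S=\mathbb D(\cdot)_S$. Below, $p$ is proper, $\iota$ is an embedding, $g$ is arbitrary, and primes denote base changes.

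**(F0)** The functor $\iota^*$ has a left adjoint $\iota_!$, and $p_*$ has a right adjoint $p^!$.

The other axioms, taken from [Hor19] with their numbering, ask that the following exchange morphisms be invertible:
$$\begin{array}{llll}
\text{(F4)}& g^*p_*\to p'_*g'^*, &\text{(F4m)}& p_*M\otimes N\to p_*(M\otimes p^*N),\\
\text{(F5)}& \iota'_!g'^*\to g^*\iota_!, &\text{(F5m)}& \iota_!(M\otimes\iota^*N)\to\iota_!M\otimes N,\\
\text{(F6)}& \iota_!p'_*\to p_*\iota'_!.
\end{array}$$
In the non-symmetric case (F4m) and (F5m) are imposed on both sides.

We call a six-functor-formalism *compatible* if the canonical comparison maps identify $p_!$ with $p_*$, and $\iota_!$ with a left adjoint of $\iota^*$ (Definition 4.1). This is a property of the underlying classical formalism.

**Theorem** (cf. Main Theorem 9.1). *Let $\mathcal S$ be a category with compactifications in the sense of 2.1. Let $\mathbb D\to\mathbb S^{\rm op}$ be an infinite, strong (symmetric) fibered multiderivator with domain $\mathrm{Cat}$. The following are equivalent.*

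1. *The axioms of 1.2 hold.*
2. *The underlying classical formalism of $\mathbb D$ extends to a compatible (symmetric) six-functor-formalism.*
3. *$\mathbb D$ extends to a compatible (symmetric) derivator six-functor-formalism.*

*In this case there is an infinite, strong, compatible extension. Any two such are related by an equivalence inducing the identity of $\mathbb D$ up to isomorphism.*

**1.3.** This contains Hörmann's theorem. Under his hypotheses $p_*$ is exact and preserves coproducts by (F3), so $p^!$ exists by Brown representability for perfectly generated categories [Kra02]. Stability and generation are removed. His axioms (F1) and (F3) on coherent diagrams become consequences, and the criterion becomes necessary and sufficient. We also obtain uniqueness.

One might hope to delete the hypothesis on the fibers without any replacement. This is impossible. Example I satisfies all of Hörmann's axioms and has strong stable fibers, but $p^!$ does not exist. Example II satisfies those axioms and (F0), but is not strong and has no compatible extension.

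**1.4.** For formalisms with values in $\infty$-categories, existence is due to Liu–Zheng [LZ12] and Mann [Man22]. Universal properties are due to Gaitsgory–Rozenblyum [GR17] and Cnossen–Lenz–Linskens [CLL25]. Uniqueness, conjectured by Scholze, was proved by Dauser–Kuijper [DK24]. See [CKN26, Chu26] for recent approaches.

These results need no stability, but they start from an $\infty$-categorical model. They therefore give neither existence for an abstract $\mathbb D$ nor uniqueness among derivator extensions. They do allow $\infty$-categorical bases and non-monic étale maps, which we do not treat. Nor do we treat the (op)lax refinements in [Hor19, §13].

**1.5.** As in [Hor19], coherent diagrams over correspondences will be objects of $\mathbb D$ subject to (co)Cartesianity and support conditions. We index them by *all* correspondences leaving a given object. Then every push-forward is a restriction functor, and no compactification has to be chosen.

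Fundamental Lemma 6.4 is a derivator form of the bivariant Yoneda lemma underlying [Mac22, CLL25]. Right adjoints come from a relative version of Brown's argument [Bro65], proved in the appendix. For related adjoint functor theorems see [NRS20].

## 2 Compactifications

**2.1.** Let $\mathcal S$ be a locally small category with finite limits and two classes of morphisms, called **proper** and **embeddings**. A **compactification** of $A\to T$ is a factorization $A\xrightarrow{\iota}\overline A\xrightarrow{p}T$ into an embedding and a proper morphism. We require:

- **(C1)** Both classes contain the isomorphisms and are stable under composition and pull-back.
- **(C2)** Embeddings are monomorphisms, and the diagonal of a proper morphism is proper.
- **(C3)** Compactifiable morphisms are stable under composition.

The axioms (S0)–(S5) of [Hor19, 2.1] imply these, with all morphisms compactifiable. Only the first half of (C2) needs comment. The diagonal of an embedding is a proper embedding by (S2)–(S4). It is dense by (S0), since an identity factors through it. Hence it is invertible by (S1).

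**Lemma 2.2.**

1. *If $g$ is compactifiable and $gf$ is proper (resp. compactifiable), then so is $f$. If $g$ and $gf$ are embeddings, then so is $f$.*
2. *The category of compactifications of a compactifiable morphism is cofiltered.*

*Proof.* 1. The morphism $f$ is a pull-back of the diagonal of $g$, followed by a pull-back of $gf$. If $g=p\iota$, its diagonal is a pull-back of that of $p$. If $g$ is an embedding, its diagonal is invertible.

2. We argue as in [Del73]. Given a finite diagram of compactifications of $A\to T$, its limit $L$ over $T$ is proper over $T$, by 1 and (C1). By 1, the morphism $A\to L$ has a compactification. This is a cone on the diagram. ∎

**2.3.** Let $\mathcal W$ be the category whose objects are the compactifiable morphisms $A\to T$. A morphism from $A\to T$ to $A'\to T'$ is a commutative square given by
$$a:A'\to A,\qquad \tau:T'\to T$$
which is **weakly Cartesian**, meaning that $A'\to A\times_TT'$ is proper.

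Let $\mathcal C\to\mathcal W$ be the category of such objects together with a compactification. Its morphisms include in addition a morphism $\overline A{}'\to\overline A$ commuting with $a$ and $\tau$. By Lemma 2.2, the induced morphism $A'\to A\times_{\overline A}\overline A{}'$ is then a proper embedding.

## 3 Fibered multiderivators

**3.1.** The 1-morphisms of $\mathcal S^{\rm cor}$ are the correspondences $S\leftarrow B\to S'$ with compactifiable right leg, and the 2-morphisms are their isomorphisms. Let $\mathcal B$ be $\mathcal S^{\rm cor}$ or $\mathcal S^{\rm op}$. It is monoidal under the product of $\mathcal S$, and its multimorphisms are the morphisms out of products. We can therefore write the definitions of [Hor19, §5] with external products.

Let $\mathrm{Cat}(\mathcal B)$ be the following bicategory.

- Objects are pairs $(I,X)$ of a small category and a pseudo-functor $X:I\to\mathcal B$.
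- A 1-morphism $(J,Y)\to(I,X)$ is a functor $\alpha:I\to J$ with a pseudo-natural transformation $\xi:\alpha^*Y\to X$.
- A 2-morphism $(\alpha,\xi)\Rightarrow(\beta,\eta)$ is a transformation $\mu:\alpha\Rightarrow\beta$ with an isomorphism $\xi\cong\eta\circ Y(\mu)$.

Its monoidal product is $(I\times J,X\times Y)$.

By the Grothendieck construction, the data of a fibered multiderivator amount, up to equivalence, to a lax (symmetric) monoidal pseudo-functor
$$\mathrm{Cat}(\mathcal B)\to\mathcal{CAT},\qquad (I,X)\mapsto\mathbb E(I)_X,\qquad(\alpha,\xi)\mapsto\xi_\bullet\alpha^*$$
(cf. [Hor19, Remarks 5.5 and 12.2]). We write $\boxtimes$ for the external product. The push-forward along a multimorphism $\xi$ is $\xi_\bullet\Delta^*(-\boxtimes\cdots\boxtimes-)$.

An **infinite fibered multiderivator** is such a pseudo-functor with the following properties.

- **(D)** Arbitrary coproducts of diagrams are sent to products, and the evaluations $F\mapsto F_i=i^*F$ are jointly conservative.
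- **(L1)** Each $\alpha^*$ has a left adjoint, given by Kan's formula $(\alpha_!F)_j\cong\operatorname{hocolim}_{(i,\mu)\in I/j}X(\mu)_\bullet F_i$.
- **(L2)** The functors $\xi_\bullet$ and $\boxtimes$ preserve homotopy colimits in each variable.
- **(R)** The functors $\alpha^*$, $\xi_\bullet$, $F\boxtimes-$ and $-\boxtimes F$ have right adjoints.

The remaining right-hand axioms of [Hor19], including Kan's formula for $\alpha_*$, follow from the left-hand ones by adjunction.

The fibers $\mathbb E_{I,X}:J\mapsto\mathbb E(I\times J)_{\mathrm{pr}^*X}$ are derivators. We write $\mathbb E_S$ for the fiber over an object $S$. We call $\mathbb E$ **strong** if all functors
$$\mathbb E(I\times\Delta_1)_{\mathrm{pr}^*X}\to\mathrm{Fun}(\Delta_1,\mathbb E(I)_X)$$
are full and essentially surjective.

**3.2.** By Kan's formula, $\xi_\bullet$ commutes with every $\alpha_!$. So its right adjoint $\xi^\bullet$ is computed point-wise.

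We also use the following standard fact [GPS14, §3]. If all comma categories $k/\alpha$ have contractible nerve, then $\alpha$ is *final*: restriction along it preserves homotopy colimits in every derivator. Right adjoints are final, and filtered categories have contractible nerve.

A functor $T:K\to\mathcal S^{\rm op}$ will be called a **$*$-diagram**. Morphisms of $*$-diagrams are written in the direction of $\mathcal S$. Let $k\to l$ induce $\tau:T_l\to T_k$. An object $F\in\mathbb D(K)_T$ is **coCartesian** on $k\to l$ if $\tau^*F_k\to F_l$ is invertible. It is **Cartesian** there if $F_k\to\tau_*F_l$ is invertible.

**Lemma 3.3.** *A morphism of infinite, strong fibered derivators which is an equivalence on the fibers over objects is an equivalence.*

*Proof.* It preserves homotopy colimits in those fibers. By Kan's formula it then commutes with all $\alpha_!$. Apply Theorem A.2(2) with $u=(i^*)_{i\in I}$. ∎

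## 4 The input for the construction

The next definition follows Scholze's notions of cohomologically proper and étale morphisms [Sch25, Lecture VI].

**Definition 4.1.** In a six-functor-formalism, base change gives an isomorphism $c_u:u^*u_!\to\mathrm{id}$ for each compactifiable monomorphism $u$. The formalism is **compatible** if:

1. for each embedding $\iota$, the map $c_\iota^{-1}$ is the unit of an adjunction $\iota_!\dashv\iota^*$;
2. for each proper monomorphism $u$, the map $c_u$ is the counit of an adjunction $u^*\dashv u_!$;
3. for each proper $p$, with diagonal $\delta$, the map
$$c_p:\ p^*p_!\cong\mathrm{pr}_{2!}\mathrm{pr}_1^*\to\mathrm{pr}_{2!}\delta_!\delta^*\mathrm{pr}_1^*\cong\mathrm{id}$$
is the counit of an adjunction $p^*\dashv p_!$.

**Lemma 4.2** (cf. [DK24, §2]). *A compatible formalism satisfies the axioms of 1.2. Moreover, for $p$ proper and $v$ compactifiable with the same target, the exchange*
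$$v_!p'_*\to p_*v'_!\tag{P}$$
*is invertible.*

*Proof.* Let $p:T'\to T$ be proper, and let $\xi:V_1\to V_2$ be a correspondence over $T$. Denote the base changes by $p_1,p_2,\xi'$. Canonical isomorphisms of fiber products give
$$p_2^*\xi_\bullet\cong\xi'_\bullet p_1^*,\qquad \xi_\bullet p_{1!}\cong p_{2!}\xi'_\bullet.$$
If $p$ is monic, these are compatible with the counits, which also come from canonical isomorphisms of fiber products. So they are mates, and hence compatible with the units as well. Applied to the diagonal, this shows compatibility with $c_p$ for every proper $p$. Thus the mate of the first isomorphism is always the second, and is invertible. This gives (F4) and (P).

The same argument applies to $-\boxtimes N$ and $N\boxtimes-$ in place of $\xi_\bullet$. Together with (F4) it gives (F4m). For embeddings, the monic case gives (F5) and (F5m). Axiom (F6) is (P) for $v=\iota$, and (F0) is clear. ∎

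Until Section 9, $\mathbb D\to\mathbb S^{\rm op}$ is infinite and strong and satisfies the axioms of 1.2. By (F5) for $g=\iota$, the functors $\iota_!$ and $\iota_*$ are fully faithful.

**Proposition 4.3.** *As morphisms of derivators, $\iota^*$ preserves homotopy limits and $p_*$ preserves homotopy colimits.*

*Proof.* Put $e=\iota_!1$. The right adjoint $[e,-]$ of $e\otimes-$ is a continuous morphism of derivators. By (F5m), the map $\mathrm{id}\to[e,-]$ agrees on underlying categories with the unit $\mathrm{id}\to\iota_*\iota^*$. So both maps
$$[e,-]\to\iota_*\iota^*[e,-]\leftarrow\iota_*\iota^*$$
are invertible, and $\iota_*\iota^*$ is continuous. Since $\iota_*$ is continuous and conservative, $\iota^*$ is continuous.

Now let $p:S\to T$ be proper and $M\in\mathbb D_S(J)$. Let $K$ be the twisted arrow category of $J$, with source and target functors $a:K\to J$ and $b:K\to J^{\rm op}$. The functor $a$ is final, since $j/a$ is the twisted arrow category of $j/J$. For $H\in\mathbb D_T(J^{\rm op})$ consider the canonical map
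$$\beta_H:\operatorname{hocolim}_K(a^*p_*M\otimes b^*H)\to p_*\operatorname{hocolim}_K(a^*M\otimes b^*p^*H).$$
By (F0), both sides have right adjoints as functors of $H$.

Take $H=j_!N$. Then $b^*H$ is the left Kan extension of a constant diagram along a discrete opfibration, whose source is the twisted arrow category of $J/j$. By (L2) and finality, $\beta_H$ becomes the map $p_*M_j\otimes N\to p_*(M_j\otimes p^*N)$, which is invertible.

Hence the transformation of right adjoints conjugate to $\beta$ is invertible after every $j^*$. So $\beta$ is invertible. Taking $H$ constant with value $1$ proves the claim. ∎

**Lemma 4.4.** *For a point-wise embedding $\iota:U\to T$ of $*$-diagrams on $K$, the functor $\iota^*$ has a left adjoint $\iota_!$. If the naturality squares of $\iota$ are Cartesian, then $\iota_!$ is computed point-wise.*

*Proof.* The morphism $\iota^*$ is continuous, and each $k^*\iota^*=\iota_k^*k^*$ has a left adjoint. So the dual of Theorem A.2(3) applies.

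We have $(k_*M)_l\cong\prod_{\mu:l\to k}T(\mu)_*M$. In the Cartesian case, the adjoint of (F5) therefore gives $\iota^*k_*\cong k_*\iota_k^*$. Now pass to left adjoints. ∎

## 5 Preliminaries for the construction

In Sections 5–8 we assume that $\mathcal S$ is small.

**5.1.** An object of $\mathcal D_T$ is **supported on** an embedding $\iota:U\to T$ if it lies in the essential image of $\iota_!$. We use the following properties.

- A morphism between such objects is invertible if its restriction to $U$ is.
- Such objects are closed under homotopy colimits, by Lemma 4.4.
- The functor $g^*$ sends objects supported on $U$ to objects supported on $g^{-1}U$, by (F5).
- For proper $p$, the functor $p_*$ sends objects supported on $p^{-1}U$ to objects supported on $U$, by (F6).

The last property shows that $c_*\cong c_!$ for a proper embedding $c$.

**Lemma 5.2.** *Let $h:\overline A{}'\to\overline A$ be proper, and let $\iota':A\to\overline A{}'$ and $\iota=h\iota'$ be embeddings. Let $G\in\mathcal D_{\overline A}$ and $G'\in\mathcal D_{\overline A'}$ be supported on $A$. If a morphism $h^*G\to G'$ is invertible on $A$, then $G\to h_*G'$ is invertible.*

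*Proof.* The object $h_*G'$ is supported on $A$. The section $c:A\to h^{-1}A$ is a proper embedding, so the restriction of $G'$ to $h^{-1}A$ is $c_*\iota'^*G'$. By base change, $\iota^*h_*G'\cong\iota'^*G'$. Hence $G\to h_*G'$ is invertible on $A$. ∎

**Proposition 5.3.** *Let $\iota:U\to T$ be a point-wise embedding of $*$-diagrams on $K$ with weakly Cartesian naturality squares. Let $\mathcal A\subset\mathbb D(K)_T$ consist of the $F$ such that each $F_k$ is supported on $U_k$. Then $\iota^*:\mathcal A\to\mathbb D(K)_U$ is an equivalence.*

We denote the inverse by $\iota_\natural$.

*Proof.* Fix $k$. Let $e:k/K\to K$ be the projection, and let $o$ be the initial object of $k/K$. On $k/K$, factor $\iota$ as
$$U\xrightarrow{c}W\xrightarrow{w}T,\qquad W_l=U_k\times_{T_k}T_l.$$
Then $c$ is point-wise a proper embedding, $c_o$ is the identity, and $w$ has Cartesian naturality squares. For $M\in\mathcal D_{U_k}$ put
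$$l_kM=e_!w_!c_*c^*o_!M.$$
This lies in $\mathcal A$, since $w_!$ and $c_*$ are computed point-wise and $e_!$ is point-wise a coproduct. Moreover $\iota^*l_kM\cong e_!c^*o_!M\cong k_!M$.

For $F\in\mathcal A$, the object $w^*e^*F$ lies in the image of the fully faithful functor $c_*$. Hence restriction to $U$ gives bijections
$$\mathrm{Hom}(l_kM,F)\cong\mathrm{Hom}(c_*c^*o_!M,w^*e^*F)\cong\mathrm{Hom}(k_!M,\iota^*F).$$
So $l_k$ is left adjoint to $F\mapsto\iota_k^*F_k$, and the canonical map $k_!\to\iota^*l_k$ is invertible. These evaluation functors are jointly conservative on $\mathcal A$. Theorem A.2(2) applies. ∎

**Lemma 5.4.** *Let $K\to\mathcal W$ be a functor, $\pi:\widetilde K=K\times_{\mathcal W}\mathcal C\to K$ the projection, and $Z$ a $*$-diagram on $K$. Then $\pi^*$ is fully faithful on $\mathbb D(K)_Z$. Its essential image consists of the objects which invert all morphisms in the fibers of $\pi$.*

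*Proof.* The fibers $\widetilde K_k$ are filtered by Lemma 2.2. Let $k$ lie over $A\to T$, and let $x\in\pi/k$ have compactification $A_0\to\overline A_0\to T_0$. Then $x/\widetilde K_k$ is opposite to the category of compactifications of $A\to\overline A_0\times_{T_0}T$, and so is filtered. Thus $\widetilde K_k\to\pi/k$ is final, and
$$(\pi_!F)_k\cong\operatorname{hocolim}_{\widetilde K_k}F.$$

Suppose $F$ inverts the morphisms in the fibers. For $y\in\widetilde K_k$, the functor $y/\widetilde K_k\to\widetilde K_k$ is final, and $F$ becomes constant on its source. Therefore $F\to\pi^*\pi_!F$ is invertible. Since $\pi^*$ is conservative, the counit is invertible too. ∎

## 6 The construction

**6.1.** Let $\mathcal R_S$ be the category of correspondences $S\xleftarrow{g}A\to T$, with $T$ variable. Its morphisms are the morphisms $(a,\tau)$ of $\mathcal W$ with $a$ over $S$. Let $t:\mathcal R_S\to\mathcal S^{\rm op}$ be the $*$-diagram with value $T$.

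A correspondence $\xi=(S\leftarrow B\to S')$ induces a functor
$$\xi^\#:\mathcal R_{S'}\to\mathcal R_S,\qquad (A\to T)\mapsto(B\times_{S'}A\to T).$$
This is pseudo-functorial in $\xi$ and commutes with $t$. For $X:I\to\mathcal S^{\rm cor}$, let $\mathcal R_X\to I$ be the resulting fibration with fibers $\mathcal R_{X_i}$. It again carries a $*$-diagram $t$, which inverts Cartesian morphisms.

A 1-morphism $(\alpha,\xi):(J,Y)\to(I,X)$ induces the functor $\mathcal R_X\to\mathcal R_Y$, $(i,r)\mapsto(\alpha i,\xi_i^\#r)$. A 2-morphism induces a natural transformation consisting of Cartesian lifts. So restriction makes
$$\mathbb F(I)_X:=\mathbb D(\mathcal R_X)_t$$
a pseudo-functor on $\mathrm{Cat}(\mathcal S^{\rm cor})$.

**Definition 6.2.** An object $F\in\mathbb D(\mathcal R_S)_t$ is **good** if:

- **(G1)** it is coCartesian on each morphism given by a Cartesian square;
- **(G2)** it is Cartesian on each morphism $(\mathrm{id}_A,\tau)$ with $\tau$ proper;
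- **(G3)** whenever $A\to T$ factors through an embedding $U\to T$, the value $F(A\to T)$ is supported on $U$.

Let $\mathbb E(I)_X\subset\mathbb F(I)_X$ be the full subcategory of objects that are good on every fiber $\mathcal R_{X_i}$.

Restriction along $\xi^\#$ preserves the three conditions. Hence $\mathbb E$ is a pseudo-functor. It inherits (D) and strongness from $\mathbb D$.

**6.3.** Let $S$ be a $*$-diagram on $I$. The identity correspondences define a section $\epsilon:I\to\mathcal R_S$. There is also a functor $\mathcal R_S\to\mathcal W$, and we put $\mathcal C_S=\mathcal R_S\times_{\mathcal W}\mathcal C$. On $\mathcal C_S$ we have morphisms of $*$-diagrams
$$S\xleftarrow{g}A\xrightarrow{\iota}\overline A\xrightarrow{p}T,$$
and Proposition 5.3 applies to $\iota$ by 2.3. We also have a zigzag of functors $\mathcal C_S\to\mathcal R_S$:
$$(A\to T)\Rightarrow(A\to\overline A)\Rightarrow(A=A)\Leftarrow(S_i=S_i).\tag{1}$$

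A **contraction** of a functor $\phi:\mathcal P\to\mathcal R_S$ consists of:

- a lift $o:I\to\mathcal P$ of $\epsilon$;
- a finite composite $\pi:\widetilde{\mathcal P}\to\mathcal P$ of base changes of $\mathcal C\to\mathcal W$, and a lift $\widetilde{\mathcal P}\to\mathcal C_S$ of $\phi\pi$;
- a zigzag $\pi\Rightarrow\kappa\Rightarrow\lambda\Leftarrow o\circ\mathrm{pr}$ of functors $\widetilde{\mathcal P}\to\mathcal P$ lying over (1).

An object $F\in\mathbb D(\mathcal P)_{t\phi}$ is **adapted** if it is Cartesian on the first transformation, coCartesian on the other two, and $\kappa^*F$ is point-wise supported on $A$.

The identity of $\mathcal R_S$ has the contraction (1). For any contraction, $\phi^*$ sends good objects to adapted ones.

**Fundamental Lemma 6.4.** *Let $S$ be a $*$-diagram on $I$.*

1. *The functor $\epsilon^*:\mathbb E(I)_S\to\mathbb D(I)_S$ is an equivalence. Its inverse $\Sigma$ has values $(\Sigma E)(i,A\to T)\cong p_*\iota_!g^*E_i$.*
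2. *If $\phi$ has a contraction, then $\phi^*$ is an equivalence from $\mathbb E(I)_S$ onto the adapted objects.*

*Proof.* For $E\in\mathbb D(I)_S$ form $G=\iota_\natural g^*\mathrm{pr}^*E$ on $\mathcal C_S$. By Lemma 5.2, $G$ is Cartesian on the morphisms which only change the compactification. So $p_*G$ inverts them. By Lemma 5.4 it descends, functorially in $E$, to an object $\Sigma E$ on $\mathcal R_S$. The trivial compactifications show that $\epsilon^*\Sigma\cong\mathrm{id}$.

We check that $\Sigma E$ is good.

- For (G1), choose $\overline A$ and put $\overline A{}'=\overline A\times_TT'$. On this morphism of $\mathcal C_S$, the object $G$ is coCartesian: its structure map is a map between objects supported on $A'$, and is invertible on $A'$. Now apply (F4).
- For (G2), use a compactification over $T'$ also as a compactification over $T$. The structure map of $G$ is then invertible, so that of $p_*G$ is Cartesian.
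- Condition (G3) follows from (F6).

Now let $F$ be adapted for a contraction of $\phi$. The zigzag and Proposition 5.3 give isomorphisms
$$\pi^*F\cong p_*\kappa^*F\cong p_*\iota_\natural\lambda^*F\cong p_*\iota_\natural g^*\mathrm{pr}^*o^*F,$$
natural in $F$. Apply this also to the adapted object $\phi^*\Sigma o^*F$, which has the same image under $o^*$. Since $\pi^*$ is fully faithful, we obtain a natural isomorphism $F\cong\phi^*\Sigma o^*F$.

So $o^*$ and $\phi^*\Sigma$ are inverse equivalences between the adapted objects and $\mathbb D(I)_S$. The case $\phi=\mathrm{id}$ gives 1, and then 2 follows. ∎

The equivalences $\epsilon^*$ are pseudo-natural on $\mathrm{Cat}(\mathcal S^{\rm op})$. Indeed, a morphism $g:S'\to S$ gives a transformation $\epsilon_S\Rightarrow(g^{\rm op})^\#\epsilon_{S'}$, compatibly with composition. Good objects are coCartesian on it by (G1).

## 7 Relative Kan extensions and right adjoints

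**Lemma 7.1.** *$\mathbb F$ satisfies (L1), and its functors $\alpha_!$ preserve $\mathbb E$. Hence $\mathbb E$ satisfies (L1).*

*Proof.* Let $\mathcal P\to J$ be any fibration, with a $*$-diagram which inverts Cartesian morphisms. Let $\widetilde\alpha:\mathcal P\times_JI\to\mathcal P$ be induced by $\alpha$. For $x\in\mathcal P_j$, Cartesian lifts define a right adjoint of the projection $\widetilde\alpha/x\to I/j$. Therefore
$$(\widetilde\alpha_!F)(x)\cong\operatorname{hocolim}_{(i,\mu)\in I/j}F(i,\mu^\#x).\tag{2}$$
For $\mathcal P=\mathcal R_X$ this is Kan's formula for $\mathbb F$.

It remains to see that good objects are closed under homotopy colimits. For (G1) this holds because $\tau^*$ is cocontinuous. For (G2) it holds by Proposition 4.3, and for (G3) by 5.1. ∎

**Proposition 7.2.** *The inclusion $\mathbb E(I)_X\subset\mathbb F(I)_X$ has a right adjoint $\Box$.*

*Proof.* First let $I$ be a point and $X=S$. By Lemmas 6.4 and 7.1, the inclusion comes from a cocontinuous morphism of derivators $\Sigma:\mathbb D_S\to\mathbb D_{\mathcal R_S,t}$. Its components $p_*\iota_!g^*$ have the right adjoints $g_*\iota^*p^!$. So Theorem A.2(3) applies.

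In general, $u=(\epsilon^*i^*)_{i\in I}$ is cocontinuous. On $\mathbb E(I)_X$ it is conservative, with left adjoint $(M_i)\mapsto\coprod_ii_!\Sigma M_i$. By the first case, this left adjoint has a right adjoint also as a functor to $\mathbb F(I)_X$. Apply Theorem A.2(1). ∎

**Proposition 7.3.** *Let $\phi:\mathcal P\to\mathcal R_X$ be a morphism of fibrations over $I$, such that each $\phi_i$ has a contraction. Then $\phi^*$ is fully faithful on $\mathbb E(I)_X$. Its essential image consists of the objects which are adapted on each fiber.*

*Proof.* The functor has the right adjoint $\Box\phi_*$. By (2) it commutes with each $i_!$. So its right adjoint commutes with each $i^*$. Invertibility of the unit and counit can therefore be tested on the fibers, where Lemma 6.4 applies. ∎

**7.4.** Products of correspondences define morphisms of fibrations
$$m:\mathcal R_{X_1}\times\dots\times\mathcal R_{X_n}\to\mathcal R_{X_1\times\dots\times X_n}\qquad(n\ge0).$$
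The product of contractions of $\phi_1,\dots,\phi_n$ is a contraction of $m\circ\prod\phi_k$. An external product of adapted objects is adapted. For the Cartesian condition this follows from (F4) and (F4m). For the support condition it follows from (F5) and (F5m).

By Proposition 7.3, objects $F_k\in\mathbb E(I_k)_{X_k}$ therefore determine an object $F_1\boxtimes_{\mathbb E}\cdots\boxtimes_{\mathbb E}F_n$ of $\mathbb E$ with an isomorphism
$$m^*(F_1\boxtimes_{\mathbb E}\cdots\boxtimes_{\mathbb E}F_n)\cong F_1\boxtimes_{\mathbb D}\cdots\boxtimes_{\mathbb D}F_n.\tag{3}$$
This pair is unique up to unique isomorphism.

The functors $m$ are associative, unital, symmetric and pseudo-natural, by the canonical isomorphisms between fiber products. Thus every iterated product, and every push-forward or restriction of a product, comes with an isomorphism of the form (3). Define the constraints of $\boxtimes_{\mathbb E}$ to be the unique isomorphisms respecting these. Every coherence diagram commutes, because both of its composites respect (3) and $m^*$ is faithful.

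So $\mathbb E$ is lax (symmetric) monoidal. Since $m\circ(\epsilon\times\dots\times\epsilon)=\epsilon$, the equivalence $\epsilon^*$ is monoidal.

**Proposition 7.5.** *$\mathbb E$ is an infinite, strong, compatible derivator six-functor-formalism extending $\mathbb D$.*

*Proof.* It remains to check (L2), (R) and compatibility.

The functors $\xi_\bullet$ are restrictions, so they are cocontinuous. The functor $\boxtimes_{\mathbb E}$ is cocontinuous in each variable by (3), since $m^*$ is cocontinuous and conservative. This is (L2).

The right adjoints of $\alpha^*$ and $\xi_\bullet$ are right Kan extensions in $\mathbb D$ followed by $\Box$. Further,
$$\mathrm{Hom}(F\boxtimes_{\mathbb E}G,H)\cong\mathrm{Hom}(F\boxtimes_{\mathbb D}G,m^*H).$$
This is representable in $F$ and in $G$, by (R) for $\mathbb D$ and Proposition 7.2. So (R) holds.

For an embedding $\iota:U\to T$ and a good object $F$ on $\mathcal R_U$, the map $c_\iota$ is $\iota^*F(U\to T)\to F(U=U)$. Since $F(U\to T)$ is supported on $U$, condition 4.1(1) holds.

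A proper morphism $B'\to B$ between correspondences $\xi'$ and $\xi$ induces a transformation $\xi^\#\Rightarrow\xi'^\#$. Hence $S\mapsto\mathbb E(\cdot)_S$ extends to the bicategory with these additional 2-morphisms. There the two correspondences defined by a proper morphism $p$ are adjoint, with unit given by $p$ and counit by its diagonal. The image of this counit is $c_p$, first for monic $p$ and then in general. This proves 4.1(2) and 4.1(3). ∎

## 8 Comparison with an arbitrary extension

Let $\mathbb E'$ be a compatible derivator six-functor-formalism whose restriction is $\mathbb D$. We construct a morphism $\mathbb E'\to\mathbb E$. Strongness is not used in 8.1–8.3.

**8.1.** Consider diagrams
$$x=\big(A\xrightarrow{q}V,\quad S\xleftarrow{s}V\xrightarrow{v}T\big)$$
with $q$ a proper monomorphism and $v$ compactifiable. They are the objects of a bicategory $\mathcal Q$. A 1-morphism is a correspondence $x\leftarrow y\to x'$ of such diagrams, in which $S_y\to S'$ is compactifiable and the canonical maps give isomorphisms
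$$T_y\cong T',\qquad A_y\cong S_y\times_{S'}A',\qquad A_y\cong V_y\times_{V'}A',\qquad V_y\cong V\times_TT_y.\tag{4}$$
Each condition concerns one leg and is stable under pull-back and composition. So these correspondences compose. The 2-morphisms are their isomorphisms.

The four entries define product-preserving pseudo-functors $\underline S,\underline A,\underline V,\underline T:\mathcal Q\to\mathcal S^{\rm cor}$, and $\underline T$ lands in $\mathcal S^{\rm op}$. The last three conditions of (4) say that there are pseudo-natural transformations
$$\underline S\xrightarrow{\gamma}\underline A\xleftarrow{\varrho}\underline V\xrightarrow{\nu}\underline T$$
whose components act as $(sq)^*$, $q^*$ and $v_!$.

The pseudo-functor $\underline S$ is a fibration. Its Cartesian lifts pull back $A\to V$ along the right leg of a correspondence. Its fibers $\mathcal Q_S$ are ordinary categories. A morphism $x\to x'$ in $\mathcal Q_S$ is given by compatible maps
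$$\tau:T'\to T,\qquad h:V\times_TT'\to V',\qquad a:A'\to A$$
which identify $A'$ with $h^{-1}(A')$. In particular $A'\to V\times_TT'$ is proper, so $(a,\tau)$ is weakly Cartesian.

For $X:I\to\mathcal S^{\rm cor}$ we thus get a fibration $\mathcal Q_X\to I$. Forgetting $V$ gives a morphism of fibrations $\phi:\mathcal Q_X\to\mathcal R_X$.

**8.2.** Let $\mathbb E'(\mathcal Q_X)^0_{\underline V}$ consist of the objects lying point-wise in the image of $q_*\cong q_!$. Consider
$$\mathbb E'(I)_X\xrightarrow{\gamma_\bullet\mathrm{pr}^*}\mathbb E'(\mathcal Q_X)_{\underline A}\xleftarrow{\ \varrho_\bullet\ }\mathbb E'(\mathcal Q_X)^0_{\underline V}\xrightarrow{\ \nu_\bullet\ }\mathbb D(\mathcal Q_X)_{\underline T}.$$
Cartesian lifts make all terms pseudo-functors of $(I,X)$, and all arrows pseudo-natural. The third term is preserved because its transition functors are point-wise $!$-push-forwards compatible with $q_!$.

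The middle arrow is an equivalence, since $\varrho^\bullet$ is point-wise the fully faithful functor $q_*$. Let
$$\Phi=\nu_\bullet\varrho^\bullet\gamma_\bullet\mathrm{pr}^*$$
be the resulting pseudo-natural transformation. Its values are $v_!q_*(sq)^*E_i$.

The transformations $\gamma,\varrho,\nu$ respect products, and $\boxtimes$ commutes with $q_!$. Writing $m$ also for the product functors of $\mathcal Q$, we get coherent isomorphisms
$$m^*\Phi(E_1\boxtimes\dots\boxtimes E_n)\cong\Phi E_1\boxtimes\dots\boxtimes\Phi E_n.\tag{5}$$

**Lemma 8.3.** *For each object $S$, the functor $\phi:\mathcal Q_S\to\mathcal R_S$ has a contraction for which all objects $\Phi E$ are adapted.*

*Proof.* Suppose $A\to T$ is factored through a compactifiable morphism $\tau:T_1\to T$. Put
$$x_{T_1}=(A\to V\times_TT_1\to T_1).$$
This is an object of $\mathcal Q_S$ by Lemma 2.2, and $(\tau,\mathrm{id},\mathrm{id})$ is a morphism $x\to x_{T_1}$. On $\mathcal Q_S\times_{\mathcal W}\mathcal C$ we take the zigzag
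$$x\Rightarrow x_{\overline A}\Rightarrow x_A\Leftarrow o:=(S=S=S).$$
The middle terms act on morphisms by base change of $h$. The last arrow is the composite $o\to(A=A=A)\to x_A$, in which the second morphism has $h=q_A:=(q,\mathrm{id}_A)$. It is natural because $h$ restricts to the identity of $A'$. This is a contraction.

Put $N=\varrho^\bullet\gamma_\bullet\mathrm{pr}^*E$. On $x\to x_{T_1}$, the object $N$ is Cartesian over $\tau_V:V\times_TT_1\to V$, since both values are $*$-push-forwards of the same object on $A$. The structure map of $\Phi E$ on this morphism is therefore
$$\tau^*v_!\tau_{V*}N_1\cong v_{1!}\tau_V^*\tau_{V*}N_1\to v_{1!}N_1,\qquad N_1=N(x_{T_1}).$$
If $\tau$ is proper, its adjoint is the isomorphism (P). If $\tau$ is an embedding, the map itself is invertible. This treats the first two transformations. Also $\Phi E(x_{\overline A})\cong\iota_!(sq)^*E$ is supported on $A$.

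Finally, $N$ is coCartesian on $o\to(A=A=A)$. On $(A=A=A)\to x_A$ its structure map has the form $q_{A!}M\to q_{A*}M$. It becomes invertible under $q_A^*$, because $\varrho_\bullet N\cong\gamma_\bullet\mathrm{pr}^*E$. Both terms lie in the image of $q_{A*}$, so it is invertible. Hence $N$, and with it $\nu_\bullet N$, is coCartesian on the third transformation. ∎

**Proposition 8.4.** *There is a monoidal morphism $\Theta:\mathbb E'\to\mathbb E$ with $\epsilon^*\Theta\cong\mathrm{id}_{\mathbb D}$ over $\mathbb S^{\rm op}$. If $\mathbb E'$ is infinite and strong, then $\Theta$ is an equivalence.*

*Proof.* By Lemma 8.3 and Proposition 7.3, we have $\Phi\cong\phi^*\Theta$ for an essentially unique pseudo-natural transformation $\Theta$. By Proposition 7.3 and 7.4, restriction along
$$\phi\circ m=m\circ(\phi\times\dots\times\phi)$$
is fully faithful on $\mathbb E$. So (3) and (5) give a unique monoidal structure on $\Theta$.

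For a $*$-diagram $S$, the objects $(S_i=S_i=S_i)$ form a section of $\mathcal Q_S\to I$ over $\epsilon$. Along it $\gamma,\varrho,\nu$ are identities. Thus $\epsilon^*\Theta\cong\mathrm{id}$, pseudo-naturally and monoidally. The last assertion now follows from Lemma 3.3. ∎

## 9 Conclusion

**Main Theorem 9.1.** *Let $\mathcal S$ satisfy (C1)–(C3), and let $\mathbb D\to\mathbb S^{\rm op}$ be an infinite, strong (symmetric) fibered multiderivator. Then conditions 1–3 of the theorem in the introduction are equivalent. If they hold, $\mathbb D$ has an infinite, strong, compatible extension, unique up to an equivalence inducing the identity of $\mathbb D$ up to isomorphism.*

*Proof.* The implication 3 ⇒ 2 is trivial, and 2 ⇒ 1 is Lemma 4.2. For small $\mathcal S$, the implication 1 ⇒ 3 is Proposition 7.5, and uniqueness is Proposition 8.4.

In general, fix choices of finite limits and of compactifications. Then $\mathcal S$ is the directed union of its small full subcategories $\mathcal S'$ closed under these choices. For $\mathcal S'\subset\mathcal S''$, restriction along the inclusions of the categories $\mathcal R_X$ is a monoidal morphism of formalisms over $\mathcal S'$. It commutes with $\epsilon^*$, so it is an equivalence by Lemma 3.3.

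These equivalences compose strictly and commute with the construction of $\Theta$. Choose an $\mathcal S'$ containing each given diagram, and transport the structure along these equivalences. This gives $\mathbb E$ and $\Theta$ over $\mathcal S$. ∎

## 10 Example I: The functor $p^!$ need not exist

**Proposition 10.1.** *There is an infinite symmetric fibered multiderivator with strong, stable, locally small fibers which satisfies (F1)–(F6), (F4m), (F5m) of [Hor19], but not (F0).*

As in [CN09], the obstruction is one of size.

*Proof.* Let $\mathcal S$ be the opposite of a skeleton of finite sets, with objects written $X^N$. All morphisms are proper, and the embeddings are the isomorphisms. Only (F3), (F4) and (F4m) then have content.

For an ordinal $\kappa$, let $L_\kappa$ be the set of ordinals $\le\kappa$ in *reverse* order. Let $P_\kappa(X^N)$ be the poset of pairs $(\Pi,u)$, where $\Pi$ is a partition of $N$ and $u:N\to L_\kappa$ is constant on blocks. Here $(\Pi,u)\le(\Pi',u')$ if $\Pi'$ refines $\Pi$ and $u\le u'$.

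This is a functor on $\mathcal S$. So a $*$-diagram $S$ on $I$ gives a fibration $P_\kappa(S)\to I$. Let $\mathbb D_\kappa(I)_S$ be the derived category of functors from $P_\kappa(S)$ to $\mathbb Q$-vector spaces, with the point-wise tensor product. By the computation (2), this is an infinite fibered multiderivator. It is strong and stable, and $f_*$ is homotopy right Kan extension.

*The axioms.* It suffices to treat the morphisms $f$ given by surjections and by inclusions $N\subset N\sqcup\{*\}$. Both classes are stable under base change. In the first case $P_\kappa(f)$ is the inclusion of a sieve, compatibly with base change. So $f_*$ is extension by zero, and the axioms hold.

In the second case, the fiber $Z_x$ over $x=(\Pi,u)$ consists of the blocks $b\in\Pi$ and a copy of $L_\kappa$, with $b\le l$ if $u(b)\le l$. The following maps have right adjoints, so restriction along them preserves homotopy limits.

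- The inclusion $Z_x\to x/P_\kappa(f)$. The adjoint records the block of $\Pi$ to which $*$ is attached, or the value at $*$ if it forms its own block.
- The map $Z_{x'}\to Z_x$, for $x'=(\Pi',u')$ over $x$ in a base change. It sends each additional block $b'$ to $u'(b')$, and its adjoint is the inclusion.
- The inclusion into $Z_x$ of the finite subposet formed by the blocks, their values, and the least element of $L_\kappa$.

The first gives $(f_*E)(x)=\operatorname{holim}_{Z_x}E$. The second gives (F4). By the third this limit is finite, which gives (F3) and (F4m) by stability.

*Passage to the union.* For $\kappa\le\lambda$, truncation of ordinals at $\kappa$ defines a map $r:L_\lambda\to L_\kappa$, left adjoint to the inclusion. The induced functors
$$P_\lambda(S)\to P_\kappa(S),\qquad Z_x\to Z_{rx},\qquad x/P_\lambda(S)\to rx/P_\kappa(S)$$
also have fully faithful right adjoints.

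The first shows that $r^*:\mathbb D_\kappa\to\mathbb D_\lambda$ is fully faithful. The second shows that it commutes with $f_*$. The third shows that it commutes with internal Homs, whose value at $x$ is the derived Hom over $x/P_\lambda(S)$. Clearly $r^*$ commutes with $f^*$, $\otimes$ and homotopy (co)limits. By Kan's formulas it commutes with relative Kan extensions too.

Hence $\mathbb D=\bigcup_\kappa\mathbb D_\kappa$ is a strong, stable fibered multiderivator satisfying the same axioms. It is infinite because every set of ordinals is bounded.

*Failure of (F0).* For $p:X^1\to X^0$ and $E$ in stage $\kappa$ we have $p_*E=E(\kappa)$. Let $E_\alpha$ have value $\mathbb Q$ at the ordinals $\le\alpha$ and zero at larger ones. It corepresents $E\mapsto H^0E(\alpha)$, and $p_*E_\alpha=0$. So all values of $p^!\mathbb Q$ would vanish. This contradicts $p_*1=\mathbb Q$. ∎

## 11 Example II: Strongness is needed

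**Proposition 11.1.** *There is an infinite symmetric fibered multiderivator which satisfies (F0) and all the axioms (F1)–(F6), (F4m), (F5m) of [Hor19], but has no compatible extension. Its fibers over objects are even strong, stable and compactly generated.*

*Proof.* Adjoin a new final object $B$ to the category of Section 10. Put $P_\kappa(B)=\{z<w\}$, with every $P_\kappa(X^N)$ mapping to $z$. Push-forward along $X^0\to B$ is extension by zero. So the preceding arguments give formalisms $\mathbb D_0\subset\mathbb D_1$ satisfying the axioms, with $\mathbb D_0$ closed under all operations.

Let $\mathbb I(I)_S\subset\mathbb D_1(I)_S$ consist of the objects vanishing at all points $(i,w)$. It is closed under $f^*$, $f_*$, restrictions and relative Kan extensions. It contains $E\otimes F$ and $\mathcal{HOM}(E,F)$ whenever it contains $E$ or $F$, because the points $(i,w)$ form a cosieve.

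Let $\mathbb D(I)_S\subset\mathbb D_1(I)_S$ be the full subcategory of objects isomorphic to $E\oplus F$, with $E$ in $\mathbb D_0$ and $F$ in $\mathbb I$. All operations are additive, so $\mathbb D$ is closed under them. Hence it is an infinite fibered multiderivator.

Over each object of the base, $\mathbb D$ has the same fiber as $\mathbb D_1$, namely the derivator of complexes on a finite poset. Therefore all the axioms hold, (F0) by Brown representability.

Suppose $\mathbb E'$ is a compatible extension. Let $p:X^1\to B$ be the projection. Let $K\in\mathcal D_B$ have value $\mathbb Q$ at $w$ and zero at $z$. Then $\omega=p^!K$ has value $\mathbb Q[-1]$ at the least element of $L_1$, and zero at the other. So $\omega$ is not in $\mathbb D_0$, and $K$ is not in $\mathbb I$.

Let $Y:\Delta_1\to\mathcal S^{\rm cor}$ be the correspondence acting as $p_!$. The right Kan extension $E=1_*K\in\mathbb E'(\Delta_1)_Y$ has the counit $p_!\omega\to K$ as its structure map. Restrict $\Phi E$ to the span
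$$x_{X^1}\leftarrow x\to(B=B=B),\qquad x=(X^1=X^1\to B),$$
in $\mathcal Q_Y$, whose right arrow is a Cartesian lift. By the proof of Lemma 8.3, we obtain an object of $\mathbb D$ with underlying diagram
$$\omega\leftarrow p_*\omega\to K.$$
The left arrow is Cartesian and the right arrow is the counit. Both are nonzero, and each of the three values has endomorphism ring $\mathbb Q$.

An idempotent of this object therefore acts by the same scalar on all three values. So the object is indecomposable, and must lie in $\mathbb D_0$ or in $\mathbb I$. This is a contradiction. ∎

## A Relative representability

In this appendix all derivators have domain $\mathrm{Cat}$ and are infinite and strong. These conditions are preserved by products, shifts and passage to the opposite.

**Lemma A.1.** *Let $K$ be $\mathbb N$, or a category admitting a functor $h:K\to\Delta_1$ with discrete fibers. Then $\mathbb A(K)\to\mathrm{Fun}(K,\mathbb A(\cdot))$ is full and essentially surjective.*

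*Proof.* In the second case, let $a:K_0\to K$ and $b:K_1\to K$ be the inclusions of the fibers. An incoherent diagram amounts to objects $Y_0\in\mathbb A(K_0)$ and $Y_1\in\mathbb A(K_1)$ with a morphism $b^*a_!Y_0\to Y_1$. Equivalently, it is a morphism $a_!Y_0\to b_*Y_1$.

Let $\mathcal Z\subset\mathbb A(K\times\Delta_1)$ consist of the objects whose two ends lie in the images of the fully faithful functors $a_!$ and $b_*$. By strongness, the composite
$$\mathcal Z\xrightarrow{(\mathrm{id},h)^*}\mathbb A(K)\to\mathrm{Fun}(K,\mathbb A(\cdot))$$
is full and essentially surjective. It thus suffices to show that the first functor is essentially surjective. Given an object of $\mathbb A(K)$, take its left Kan extension along $(\mathrm{id},h)$ to $K\times\{0\}\cup K_1\times\{1\}$. Then take the right Kan extension to $K\times\Delta_1$. By Kan's formulas this is a preimage in $\mathcal Z$.

For $\mathbb N$, consider the poset
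$$Z=(0\leftarrow0'\to1\leftarrow1'\to2\leftarrow\cdots)$$
and the map $q:Z\to\mathbb N$ with $q(n)=q(n')=n$. Let $W\in\mathbb A(Z)$ invert all arrows $n'\to n$. To compute the homotopy colimit over $q/n$ for $n>0$, we may remove $0$, as $W$ is left Kan extended from its complement. We may then remove $0'$, by finality. Induction gives $W\cong q^*q_!W$.

So $q^*$ identifies $\mathbb A(\mathbb N)$ with the category of such $W$. The same holds for incoherent diagrams, and the first part applies to $Z$. ∎

Thus parallel pairs and sequences have homotopy colimits, and these are weak colimits.

We need one more consequence. Suppose $W\in\mathbb A(\mathbb N)$ has transition maps $s_{n+1}r_n$, where $s_n:R\to W_n$ and $r_ns_n=\mathrm{id}_R$. Then
$$R\xrightarrow{s_0}W_0\to\operatorname{hocolim}W\quad\text{is invertible.}\tag{6}$$
Indeed, lift the sequence $R\to W_0\to R\to W_1\to\cdots$. Its odd part is isomorphic to $W$, by fullness and (Der2). Its even part is constant. Both parts are final.

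**Theorem A.2.** *Let $F:\mathbb A\to\mathbb C$ be a cocontinuous morphism of derivators. Adjoints and conservativity below refer to underlying categories.*

1. *Let $\mathcal A\subset\mathbb A(\cdot)$ be a full subcategory closed under homotopy colimits. Let $u:\mathbb A\to\mathbb A_0$ be cocontinuous, and suppose that $u|_{\mathcal A}$ is conservative with left adjoint $l$. If $\mathrm{Hom}(Fl-,C)$ is representable, then $\mathrm{Hom}(F-,C)$ is representable on $\mathcal A$. Moreover, the image of $l$ generates $\mathcal A$ under homotopy colimits.*
2. *With $\mathcal A,u,l$ as in 1, suppose that $u|_{\mathcal A}\cong u'F$, where $u'$ is conservative with left adjoint $l'$. If $l'\to Fl$ is invertible, then $F:\mathcal A\to\mathbb C(\cdot)$ is an equivalence.*
3. *Let $v:\mathbb C\to\mathbb C_0$ be continuous and conservative, with a right adjoint. If $vF$ has a right adjoint, then so does $F$.*

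*Proof.* 1. Put $H=\mathrm{Hom}(F-,C)$. It sends coproducts to products. By Lemma A.1 it sends homotopy coequalizers and sequential homotopy colimits to weak limits. Let $R$ represent $Hl$, with universal element $\rho\in H(lR)$.

An element $x\in H(A)$ restricts along the counit to $H(luA)$. So it determines a morphism $\bar x:uA\to R$, naturally in the pair $(A,x)$. Call the pair *universal* if $\bar x$ is invertible. By conservativity, every morphism between universal pairs is invertible.

We claim that every pair $(A,x)$ maps to a universal one. Start with $A_0=A\amalg lR$ and $x_0=(x,\rho)$. Suppose given $(A_n,x_n)$ and a morphism of pairs $\sigma_n:(lR,\rho)\to(A_n,x_n)$. Its adjoint $s_n:R\to uA_n$ satisfies $\bar x_ns_n=\mathrm{id}$.

The counit and $\sigma_n\circ l\bar x_n$ are two maps $luA_n\to A_n$ which pull $x_n$ back to the same element. Let $A_{n+1}$ be their homotopy coequalizer. Extend $x_n$ to $x_{n+1}$, and let $\sigma_{n+1}$ be the composite map from $lR$. By adjunction, $uA_n\to uA_{n+1}$ equals $s_{n+1}\bar x_n$.

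Extend the $x_n$ to an element $x_\infty$ on $A_\infty=\operatorname{hocolim}A_n$. By (6), the map $R\to uA_\infty$ is invertible. Its composite with $\bar x_\infty$ is the identity. This proves the claim.

Let $(U,x)$ be the universal pair obtained from the initial object. For any pair $(A,y)$, map $U\amalg A$ to a universal pair $U'$. Then $U\to U'$ is invertible, so $(A,y)$ maps to $(U,x)$. Given two such maps, map their homotopy coequalizer to a universal pair $U''$. The isomorphism $U\to U''$ equalizes them, so they agree. Hence $U$ represents $H$.

By construction, $U$ is obtained from the image of $l$ by homotopy colimits. Taking $F=\mathrm{id}$ and $C\in\mathcal A$ gives the last assertion.

2. By 1, the functor $F$ has a right adjoint $G$. Passing to right adjoints in $l'\cong Fl$ shows that $u'FG\to u'$ is invertible. So the counit is invertible. Since $F$ is conservative, the unit is invertible too.

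3. Let $\mathcal G$ be the class of objects $C$ for which $\mathrm{Hom}(F-,C)$ is representable. It contains the image of the right adjoint of $v$. By the dual of the last assertion of 1, it suffices to show that $\mathcal G$ is closed under homotopy limits.

Let $C\in\mathbb C(J)$ have all values in $\mathcal G$. Apply 1 to the shifted morphism $F:\mathbb A^J\to\mathbb C^J$, with $u=(j^*)_{j\in J}$. The functors
$$\mathrm{Hom}(Fj_!-,C)\cong\mathrm{Hom}(F-,C_j)$$
are representable. So $\mathrm{Hom}(F-,C)$ is represented by some $R\in\mathbb A(J)$. Testing on constant diagrams shows that $\operatorname{holim}R$ represents $\mathrm{Hom}(F-,\operatorname{holim}C)$. ∎
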